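# q-rationals as intersection numbers: a short proof of the Fan–Qiu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Qiu proved that the left and right $q$-deformed rationals are ratios of two-variable intersection numbers of bigraded arcs in a disc with three marked points. We give a short proof. These intersection numbers are homogeneous, so one variable can be set to $-1$. They then become signed counts, which are additive on one fixed triangle because an arc that enters the triangle must leave it or end at a vertex. Both formulas follow, for rationals of either sign, from one $2\times2$ matrix identity.

## 1. Introduction

**Known results.** Morier-Genoud and Ovsienko [MO] introduced the right $q$-rationals $[x]^\sharp$. Bapat, Becker and Licata [BBL] introduced the left $q$-rationals $[x]^\flat$, and used a Harder–Narasimhan automaton to realise both in a 2-Calabi–Yau category. Fan and Qiu [FQ, Theorems 3.18 and 3.21] realised both by the bigraded intersection numbers of Khovanov and Seidel [KS].

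The only proof of this two-variable theorem that I know is the one in [FQ]. It establishes addition rules for bi-indices and computes the bi-index on each Farey edge. It then matches intersection points across every Farey triangle, using Pick's theorem, once for the left formula and once for the right. Negative rationals are left to symmetry. The two variables collapse to one as an outcome of the induction, which the authors call surprising.

**What is new.** The theorem is due to Fan and Qiu; the contribution here is a simpler proof. We prove the collapse first, by a direct computation (Lemma 1). This lets us set one variable to $-1$. The triangle relation, which fails for general test arcs in two variables, then holds for *every* test arc (Lemma 2). So one triangle suffices, and the braid group does the rest.

The flat torus and the triangle already occur in [FQ]. That straight arcs have constant phase is a standard idea for flat surfaces; see [HKK]. Our signed count is the intersection pairing of the Burau representation. The link between that representation and $q$-rationals was observed in [MOV], and Lemma 1 is related to Bigelow's non-cancellation argument for three punctures [B]. No result of those three papers, and no lemma of [FQ], is used below.

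## 2. Definitions and statement

### 2.1. The $q$-rationals

Put
$$t_1=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad t_2=\begin{pmatrix}1&0\\-q&q\end{pmatrix}.$$
Let $x\in\mathbb Q\cup\{\infty\}$. Take a word $M$ in $t_1^{\pm1},t_2^{\pm1}$ whose Möbius action at $q=1$ sends $\infty$ to $x$, for example the word given by the continued fraction of $x$. Then [MO, BBL]
$$[x]^\sharp=M(\infty),\qquad [x]^\flat=M\Big(\frac1{1-q}\Big).$$

The *Farey intervals* are obtained from $(\frac01,\frac10)$ and $(\frac{-1}0,\frac01)$ by repeatedly splitting an interval $(x,y)$ at its mediant $x\oplus y$. Those in $[0,\infty]$ carry weights
$$k(0,\infty)=0,\qquad k(x,x\oplus y)=1,\qquad k(x\oplus y,y)=k(x,y)+1.$$
This $k$ is $l+1$ in [FQ, Figures 2 and 3]. For $0\le x\le\infty$, the normalised numerators and denominators $V_x=(R^\sharp_x,S^\sharp_x)$ and $W_x=(\overline R^\flat_x,\overline S^\flat_x)$ are given by
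$$\begin{aligned}
V_0&=(0,1),&V_\infty&=(1,0),&V_{x\oplus y}&=V_x+q^{k(x,y)}V_y,\\
W_0&=(q-1,q),&W_\infty&=(1,1-q),&W_{x\oplus y}&=W_x+q^{-k(x,y)}W_y.
\end{aligned}$$

### 2.2. Arcs and slopes

Let $D\subset\mathbb C$ be a large round disc centred at $0$. Its *decorations* are the zeros $\Delta=\{-1,0,1\}$ of $P(z)=z^3-z$. Arcs are smooth and embedded, and their interiors miss $\Delta\cup\partial D$. A *closed* arc joins two distinct decorations. An *open* arc joins two boundary points.

Put $\eta_0=[-1,0]$ and $\eta_\infty=[0,1]$. Let $\gamma_0$ and $\gamma_\infty$ be the vertical chords through $-\frac12$ and $\frac12$. Let $A$ and $B$ be the clockwise half twists about $\eta_\infty$ and $\eta_0$. We only intersect open arcs with closed ones, so we may enlarge $D$ and slide endpoints along $\partial D$.

Closed arcs are labelled by their slopes on the branched double cover. Explicitly, let $\wp$ be the Weierstrass function with periods $2$ and $2i$, scaled so that $\wp(1)=1$. Then
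$$\wp(i)=-1,\qquad \wp(1+i)=0,\qquad \wp'^{\,2}=\kappa P(\wp)\quad\text{with }\kappa>0.$$
The map $\wp:\mathbb C\setminus\mathbb Z[i]\to\mathbb C\setminus\Delta$ is a covering, with deck transformations $u\mapsto\pm u+\lambda$ for $\lambda\in2\mathbb Z[i]$.

An arc is *straight of slope $x$* if it is the image of a segment of slope $x$. The closed arc $\eta_x$ is the image of such a segment joining two consecutive lattice points, neither of which is a pole. For example, $\eta_1$ is isotopic to the upper unit semicircle.

The twists $A$ and $B$ are induced by the shears that act on slopes as $t_1$ and $t_2$ do at $q=1$ [FM, §§2.2.5, 9.4]. Indeed, for $0<s<1$ the line $\operatorname{Re}u=s$ maps to a loop around $\eta_\infty$, and the shear $u\mapsto u+i\operatorname{Re}u$ turns this loop clockwise through $s/2$ of a full turn. The case of $B$ is the same.

### 2.3. Bigradings

A *bigrading* of an arc $c$ is a pair of continuous real functions $a_c,b_c$ on $c\setminus\Delta$ such that
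$$e^{\pi i a_c}\text{ is tangent to }c,\qquad e^{2\pi i b_c}=P/|P|.$$
Both functions extend continuously to the ends of $c$.

Let bigraded arcs $\sigma,\tau$ meet transversally at $p$, and let $\theta$ be the anticlockwise angle from $\sigma$ to $\tau$. If $p\notin\Delta$, it is the angle in $(0,\pi)$ between lines. If $p\in\Delta$, it is the angle in $(0,2\pi)$ between rays. The *bi-index* $\varrho+\varsigma\mathbb X\in\mathbb Z\oplus\mathbb Z\mathbb X$ is given by
$$\varrho+2\varsigma=a_\sigma(p)-a_\tau(p)+\frac\theta\pi,\qquad
\varsigma=b_\sigma(p)-b_\tau(p)+\begin{cases}0,&p\notin\Delta,\\ \theta/2\pi,&p\in\Delta.\end{cases}\tag{1}$$

This is the definition of [KS, FQ] written in coordinates. The triples $(z,a,b)$ form a cover of the projectivised tangent bundle of $D\setminus\Delta$, on which $\varrho+\varsigma\mathbb X$ acts by adding $(\varrho+2\varsigma,\varsigma)$ to $(a,b)$. Its monodromy is $1$ around a fibre and $\mathbb X-2$ around a decoration. Formula (1) compares $\tau$ with the result of turning $\sigma$ anticlockwise about $p$. The sign is that of [FQ]: the bi-indices of $(\sigma,\tau)$ and $(\tau,\sigma)$ add up to $1$ if $p\notin\Delta$, and to $\mathbb X$ if $p\in\Delta$.

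Put $q=q_1^{-1}q_2$. Suppose that $\tau$ is closed and that $\sigma,\tau$ are in *minimal position*. This means that they are transverse and bound no bigon, where a bigon contains no decoration except possibly at one corner. Define
$$\operatorname{Int}(\sigma,\tau)=\sum_{p\in\sigma\cap\tau}m_p\,q_1^{\varrho(p)}q_2^{\varsigma(p)},\qquad
m_p=\begin{cases}1+q,&\sigma\text{ closed and }p\notin\Delta,\\1,&\text{otherwise.}\end{cases}$$

We use the basic fact that $\operatorname{Int}$ depends only on isotopy classes and is preserved by the braid group [KS, §3]. To apply a braid to a bigraded arc, follow an isotopy of $D$ rel $\partial D$ from the identity to the braid. The zeros of $P$ move with the decorations, and $a,b$ vary continuously.

Let $Q$ lower both $a$ and $b$ by $1$. It commutes with braids and preserves $\operatorname{Int}$. By (1),
$$\operatorname{Int}(\sigma,Q\tau)=q\operatorname{Int}(\sigma,\tau).\tag{2}$$
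For closed arcs, (1) also gives
$$\operatorname{Int}(\tau,\sigma)=q_2\,\overline{\operatorname{Int}(\sigma,\tau)},\qquad \operatorname{Int}(\sigma,\sigma)=1+q_2.\tag{3}$$
Here the bar inverts $q_1$ and $q_2$. The second identity is computed with a parallel copy of $\sigma$, which meets $\sigma$ at its ends with bi-indices $0$ and $\mathbb X$.

### 2.4. The theorem

Let $T$ be the upper half of the unit disc, viewed as a triangle with sides $\eta_0,\eta_\infty,\eta_1$. Let $b_+$ be the branch of $\frac1{2\pi}\arg P$ on $\{\operatorname{Im}z\ge0\}\setminus\Delta$ that equals $0$ on $\eta_0$. It equals $-\frac12$ on $\eta_\infty$.

Give all three sides $b=b_+$. Put $a=0$ on $\eta_0$ and $\eta_\infty$, and let $a$ go from $\frac12$ to $-\frac12$ along $\eta_1$, from left to right. Then (1) gives
$$\operatorname{Int}(\eta_\infty,\eta_0)=q_1,\qquad \operatorname{Int}(\eta_0,\eta_\infty)=q,\qquad \operatorname{Int}(\eta_0,\eta_1)=1.\tag{4}$$
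Put $\eta_{-\infty}=\eta_\infty$, and fix the remaining bigradings by
$$\operatorname{Int}(\gamma_0,\eta_0)=\operatorname{Int}(\gamma_\infty,\eta_\infty)=1,\qquad \operatorname{Int}(\eta_x,\eta_{x\oplus y})=1\tag{5}$$
for every Farey interval $(x,y)$. The last condition makes sense because the arcs of two Farey neighbours are a braid image of $\eta_0,\eta_\infty$, and so meet at just one decoration. These are the normalisations of [FQ].

As in [FQ, proof of Theorem 3.18], the two self-intersections that occur in the theorem are read as
$$\operatorname{Int}(\eta_0,\eta_0):=q_2-q_1,\qquad \operatorname{Int}(\eta_\infty,\eta_\infty):=1-q.\tag{6}$$

**Theorem (Fan–Qiu).**

(a) *For every $x\in\mathbb Q\cup\{\infty\}$,*
$$[x]^\sharp=\varepsilon^\sharp\,\frac{\operatorname{Int}(\gamma_\infty,\eta_x)}{\operatorname{Int}(\gamma_0,\eta_x)},\qquad
[x]^\flat=\varepsilon^\flat\,\frac{\operatorname{Int}(\eta_x,\eta_0)}{\operatorname{Int}(\eta_x,\eta_\infty)},$$
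*where $(\varepsilon^\sharp,\varepsilon^\flat)$ is $(1,q_1^{-1})$ for $0\le x\le\infty$, and $(-q_1^{-1},-1)$ for $x<0$.*

(b) *For $0\le x\le\infty$,*
$$\operatorname{Int}(\gamma_\infty,\eta_x)=R^\sharp_x,\qquad \operatorname{Int}(\gamma_0,\eta_x)=S^\sharp_x,$$
$$\operatorname{Int}(\eta_x,\eta_0)=q_1\overline R^\flat_x,\qquad \operatorname{Int}(\eta_x,\eta_\infty)=\overline S^\flat_x.$$

(c) *For $0<x<\infty$,*
$$\operatorname{Int}(\gamma_\infty,\eta_{-1/x})=S^\sharp_x,\qquad \operatorname{Int}(\gamma_0,\eta_{-1/x})=q_1^{-1}qR^\sharp_x.$$

Fan and Qiu also state that the numerator and denominator in the formula for $[x]^\sharp$ lie in $\mathbb Z[q]$. For negative rationals this must be read up to a common factor $q_1^{-1}$, as their Example 3.22 shows. Part (c) is the exact form of that statement.

## 3. Two lemmas

**Lemma 1 (homogeneity).** *On a straight bigraded arc of slope $\tan\psi$, the phase $\varphi=a-b$ is constant, and $\varphi\equiv\psi/\pi\pmod 1$. If $\sigma,\tau$ are straight with different slopes, then $\operatorname{Int}(\sigma,\tau)$ is homogeneous in $q_1,q_2$ of degree $\lceil\varphi_\sigma-\varphi_\tau\rceil$.*

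*Proof.* Along $z(s)=\wp(u_0+se^{i\psi})$ we have $z'^{\,2}=\kappa e^{2i\psi}P(z)$. Hence $e^{2\pi i(a-b)}=e^{2i\psi}$, which proves the first claim.

The arcs $\sigma,\tau$ are in minimal position. A bigon with its corners removed would lift under $\wp$, giving two segments of different slopes with the same two endpoints.

Subtracting the equations in (1) shows that the integer $\varrho+\varsigma$ exceeds $\varphi_\sigma-\varphi_\tau$ by a number in $(0,1)$. So $\varrho+\varsigma=\lceil\varphi_\sigma-\varphi_\tau\rceil$ at every intersection point. The factor $m_p$ has degree $0$. ∎

The open arcs can be taken straight too. For small $\delta>0$, the image of the line $\operatorname{Im}u=\delta$ meets $D$ in a hairpin around the ray $[1,\infty)$, and this hairpin represents $\gamma_\infty$. Likewise the line $\operatorname{Re}u=\delta$ gives $\gamma_0$.

The phases of $\eta_0$ and $\eta_\infty$ are $0$ and $\frac12$. By Lemma 1, each condition $\operatorname{Int}(\sigma,\tau)=1$ in (5) forces $\varphi_\sigma<\varphi_\tau<\varphi_\sigma+1$. Thus $\gamma_\infty$ and $\gamma_0$ have phases $0$ and $-\frac12$. Passing successively from $x$ to $x\oplus y$, we see that the phase of $\eta_x$ lies in $(0,\frac12)$ for positive rational $x$, and in $(\frac12,1)$ for negative $x$. The degrees are therefore:

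| | $(\gamma_\infty,\eta_x)$ | $(\gamma_0,\eta_x)$ | $(\eta_x,\eta_0)$ | $(\eta_x,\eta_\infty)$ |
|---|---|---|---|---|
| $0\le x\le\infty$ | $0$ | $0$ | $1$ | $0$ |
| $x<0$ | $0$ | $-1$ | $1$ | $1$ |

The cases $x=0,\infty$ are read directly from (4)–(6).

Write $\langle\sigma,\tau\rangle\in\mathbb Z[q^{\pm1}]$ for the value of $\operatorname{Int}(\sigma,\tau)$ at $(q_1,q_2)=(-1,-q)$. Convention (6) does not affect this value, since both expressions there equal $1+q_2$ when $q_1=-1$. If $\operatorname{Int}(\sigma,\tau)$ is homogeneous of degree $d$, then
$$\operatorname{Int}(\sigma,\tau)=(-q_1)^d\langle\sigma,\tau\rangle.\tag{7}$$
So it suffices to compute the brackets.

**Lemma 2 (one triangle).** *For every bigraded arc $c$, open or closed,*
$$\langle c,\eta_1\rangle=\langle c,\eta_0\rangle+\langle c,\eta_\infty\rangle.$$

*Proof.* Choose $c$ transverse to $\partial T$ with as few crossings as possible. It is then in minimal position with each side, because removing a bigon with one side creates no crossing with the others.

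Orient every bigraded arc by $e^{\pi ia}$, and put $t=-q$. An intersection point of $c$ with a side contributes $\pm m_p t^\varsigma$. By (1), the sign is $+$ exactly when rotation through $\theta$ carries the direction of $c$ to that of the side. Reversing $\eta_1$ changes its signs and orients $\partial T$ anticlockwise. We must show that the contributions from $\partial T$, so oriented, add up to zero.

Define a step function $f$ on $c$ by $f=t^{\,b_c-b_+}$ inside $T$ and $f=0$ outside. Let $f_{\rm start}$ and $f_{\rm end}$ be its first and last values. A crossing has sign $+$ when $c$ leaves $T$, and sign $-$ when it enters. So it contributes $m_p$ times the drop in $f$.

If $c$ is open, these drops add up to $f_{\rm start}-f_{\rm end}=0$, and we are done. If $c$ is closed, the crossings contribute
$$(1-t)(f_{\rm start}-f_{\rm end}).$$

It remains to count the ends of a closed arc. It starts at a vertex of $T$, where one side is outgoing and one is incoming. Together they contribute $t^{\varsigma_{\rm out}}-t^{\varsigma_{\rm in}}$. By (1), each exponent is found by continuing $b_c$ anticlockwise about the vertex to the side, and subtracting $b_+$.

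* If $c$ starts outside $T$, we reach the outgoing side first and then cross $T$ to the incoming side. So $\varsigma_{\rm in}=\varsigma_{\rm out}$.
* If $c$ starts inside $T$, with $f_{\rm start}=t^n$, we reach the incoming side within $T$, and the outgoing side after going around the vertex. So $\varsigma_{\rm in}=n$ and $\varsigma_{\rm out}=n+1$.

In both cases the contribution is $-(1-t)f_{\rm start}$. At the other end of $c$ the signs are reversed, which gives $(1-t)f_{\rm end}$. The total is zero. ∎

## 4. Proof of the theorem

### The matrix identity

As bigraded arcs,
$$A\eta_\infty=Q\eta_\infty,\qquad B\eta_0=Q\eta_0,\qquad A\eta_0=\eta_1=B^{-1}\eta_\infty.\tag{8}$$
For the first two identities, a clockwise half twist turns its own arc through $-\pi$. On that arc it turns two linear factors of $P$ through $-\pi$ each, while the third has no net turn. So $a$ and $b$ both drop by $1$.

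For the last two, $A$ fixes $\eta_0$ and its bigrading near $-1$, and drags its other end through the upper half-plane to $1$. Straightening the result to the semicircle gives the bigrading chosen for $\eta_1$. The picture for $B^{-1}\eta_\infty$ is the mirror image.

Consider the row vector
$$r(c)=\big(\langle c,\eta_\infty\rangle,\ \langle c,\eta_0\rangle\big).$$
For a word $g$ in $A^{\pm1},B^{\pm1},Q^{\pm1}$, let $M_g$ be the same word in $t_1,t_2,qI$. We claim that, for every $c$,
$$\big(\langle c,g\eta_\infty\rangle,\ \langle c,g\eta_0\rangle\big)=r(c)\,M_g.\tag{9}$$

Write $r(c)=(r_1,r_2)$. By (2), (8) and Lemma 2, the left side equals
$$(qr_1,\ r_1+r_2)\quad\text{for }g=A,\qquad (r_1+r_2,\ q^{-1}r_2)\quad\text{for }g=B^{-1}.$$
These are $r(c)t_1$ and $r(c)t_2^{-1}$. The case $g=Q$ is (2). By invariance, the left side of (9) is $r(g^{-1}c)$, so the identity passes to products and inverses. This proves (9).

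### Part (a)

Choose a braid $g$ that sends slope $\infty$ to slope $x$. Then $g\eta_\infty$ is $\eta_x$ up to a change of bigrading, which cancels in each ratio below.

We have $r(\gamma_\infty)=(1,0)$ and $r(\gamma_0)=(0,1)$. So by (9), the brackets $\langle\gamma_\infty,g\eta_\infty\rangle$ and $\langle\gamma_0,g\eta_\infty\rangle$ form the first column of $M_g$. Hence
$$[x]^\sharp=\frac{\langle\gamma_\infty,\eta_x\rangle}{\langle\gamma_0,\eta_x\rangle}.$$

Next take $c=g\eta_\infty$ in (9). By (3) and (4),
$$r(g\eta_\infty)M_g=r(\eta_\infty)=(1-q,\,-1).$$
So the nonzero row $r(g\eta_\infty)$ annihilates the column $M_g\binom1{1-q}$. Hence
$$[x]^\flat=-\frac{\langle\eta_x,\eta_0\rangle}{\langle\eta_x,\eta_\infty\rangle}.$$

Restoring $q_1$ by (7) and the table gives exactly the factors $\varepsilon^\sharp$ and $\varepsilon^\flat$.

### Part (b)

Only the normalisation remains. Put $L=QB^{-1}$. By (8),
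$$L(\eta_0,\eta_\infty)=(\eta_0,Q\eta_1),\qquad A(\eta_0,\eta_\infty)=(\eta_1,Q\eta_\infty).$$
It follows that each Farey interval $(x,y)$ in $[0,\infty]$, of weight $k$, has a word $g$ with
$$g(\eta_0,\eta_1,\eta_\infty)=(\eta_x,\ \eta_{x\oplus y},\ Q^k\eta_y).\tag{10}$$
Indeed, $g=1$ serves for $(0,\infty)$. If $g$ serves for an interval, then $gL$ and $gA$ give the required outer entries for its left and right halves. The middle entry is automatic: $g\eta_1$ has slope $x\oplus y$, and $\operatorname{Int}(g\eta_0,g\eta_1)=1$ is condition (5).

Lemma 2 applied to $g^{-1}c$ now gives
$$\langle c,\eta_{x\oplus y}\rangle=\langle c,\eta_x\rangle+q^{k}\langle c,\eta_y\rangle.$$
For closed $c$, the duality (3) turns this into
$$\langle\eta_{x\oplus y},c\rangle=\langle\eta_x,c\rangle+q^{-k}\langle\eta_y,c\rangle.$$
Thus the pairs
$$\big(\langle\gamma_\infty,\eta_x\rangle,\ \langle\gamma_0,\eta_x\rangle\big)\qquad\text{and}\qquad\big(-\langle\eta_x,\eta_0\rangle,\ \langle\eta_x,\eta_\infty\rangle\big)$$
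satisfy the recursions defining $V_x$ and $W_x$. By (3)–(5) they have the same initial values. Now apply (7).

### Part (c)

Put $J=Q^{-1}BAB$. Then $J\eta_0=\eta_\infty$ by (8), and
$$M_J=\begin{pmatrix}0&1\\-q&0\end{pmatrix}.$$
On slopes, $J$ acts by $x\mapsto-1/x$. This map carries the Farey intervals in $[0,\infty]$ to those in $[-\infty,0]$, preserving order and mediants. Since $J$ preserves $\operatorname{Int}$, condition (5) gives $J\eta_x=\eta_{-1/x}$ for $0\le x<\infty$.

By (10), $\eta_x=g\eta_0$ for some word $g$. By (9) and part (b), the second column of $M_g$ is $(R^\sharp_x,S^\sharp_x)^{\mathsf T}$. Applying (9) to $Jg$ gives
$$\langle\gamma_\infty,\eta_{-1/x}\rangle=S^\sharp_x,\qquad \langle\gamma_0,\eta_{-1/x}\rangle=-qR^\sharp_x.$$
Formula (7) and the second row of the table finish the proof. ∎

## References

[BBL] A. Bapat, L. Becker, A. M. Licata, *$q$-deformed rational numbers and the 2-Calabi–Yau category of type $A_2$*, Forum Math. Sigma 11 (2023), e47.

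[B] S. Bigelow, *Does the Jones polynomial detect the unknot?*, J. Knot Theory Ramifications 11 (2002), 493–505.

[FQ] L. Fan, Y. Qiu, *Topological model for $q$-deformed rational numbers and categorification*, Rev. Mat. Iberoam. 41 (2025), 1337–1366. Numbering and comparisons above refer to the June 2023 version, arXiv:2306.00063.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[HKK] F. Haiden, L. Katzarkov, M. Kontsevich, *Flat surfaces and stability structures*, Publ. Math. IHÉS 126 (2017), 247–318.

[KS] M. Khovanov, P. Seidel, *Quivers, Floer cohomology, and braid group actions*, J. Amer. Math. Soc. 15 (2002), 203–271.

[MO] S. Morier-Genoud, V. Ovsienko, *$q$-deformed rationals and $q$-continued fractions*, Forum Math. Sigma 8 (2020), e13.

[MOV] S. Morier-Genoud, V. Ovsienko, A. Veselov, *Burau representation of braid groups and $q$-rationals*, arXiv:2309.04240.
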